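\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts,mathrsfs}
\usepackage[a4paper,left=2.2cm,right=2.2cm,top=2.5cm,bottom=2.2cm]{geometry}

\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Var}{{\mathbb V}{\rm ar}\,}
\newcommand{\Cov}{{\mathbb C}{\rm ov}}
\newcommand{\dd}{{\rm d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\title[The correlation function of a L\'evy-driven queue]{The correlation function of a L\'evy-driven queue:\\ sharp constraints beyond convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r(t)$ be the correlation coefficient of the workloads at times $0$ and $t$ in a stationary queue with arbitrary, possibly spectrally two-sided, L\'evy input. Berkelmans, Cichocka and Mandjes proved that $r(\cdot)$ is non-negative, non-increasing, and convex, and Kella and Mandjes extended this to a class of stochastically monotone Markov processes.

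\noindent
We strengthen these conclusions. (i)~For finite and infinite buffers we represent $r(\cdot)$ exactly in terms of an exit time of the unreflected process; in particular, $a:=-r'(0)$ is finite. (ii)~For an infinite buffer we prove that $(r'(t)-r'(0))/t^2$ is non-increasing. It follows that $r(\cdot)$ is continuously differentiable, and that $r(t)\ge 1-at+\frac{4}{27}(at)^3$ for $t\le 3/(2a)$. (iii)~For a finite buffer, and for the whole class of Kella and Mandjes, we show that $\int_0^\infty r(t)\,\dd t\ge 9/(16a)$, whereas convexity gives only $1/(2a)$. The M/D/1 queue in light traffic shows that the exponent $2$, the cubic bound and the constant $9/16$ are all best possible.
\end{abstract}

\maketitle

\section{Introduction}
Let $(Q_t)_{t\ge0}$ be the stationary workload of a queue whose net input is a L\'evy process. This paper is about the shape of the correlation function
\[r(t):=\frac{\Cov(Q_0,Q_t)}{\Var Q_0}.\]
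This function measures how fast the queue forgets its state, and its integral governs the accuracy of time averages. It is rarely available in closed form, so properties that hold for every input are of particular value.

The literature on such properties begins with Ott \cite{OTT}. He showed for the M/G/1 queue that $r(\cdot)$ is non-negative, non-increasing, and convex, with an absolutely continuous derivative. The first three properties were extended to spectrally positive input by Es-Saghouani and Mandjes \cite{EM}, and to spectrally negative input by Glynn and Mandjes \cite{GM}, in both cases through the Laplace transform of $r(\cdot)$. Abate and Whitt \cite{AW1,AW2} expressed $r(\cdot)$ through stationary-excess distributions for reflected Brownian motion and for the M/M/1 and M/G/1 queues. Baccelli and Veitch \cite{BV} gave a probabilistic approach to convexity, based on association, for GI/G/1 waiting times and L\'evy-fed fluid queues.

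Berkelmans, Cichocka and Mandjes \cite[Thms.\ 1 and 2]{BCM} proved the three properties for every L\'evy input, with an infinite or a finite buffer. Kella and Mandjes \cite[Thm.\ 4]{KM}, building on Daley \cite{DAL}, then obtained them for all stationary stochastically monotone Markov processes whose increments are stochastically non-increasing in the current state. These advances widened the class of models. The conclusion about $r(\cdot)$ stayed the same, and we know of no stronger one for general L\'evy input.

Two questions thus remain.
\begin{itemize}
\item[$\circ$] A convex correlation function that vanishes at infinity is a mixture of the triangular functions $(1-t/b)^+$, $b>0$. What is the mixing law? For spectrally one-sided input it is encoded in the transforms of \cite{EM,GM}, but the arguments of \cite{BCM,KM} do not identify it.
\item[$\circ$] Is convexity the only universal constraint? The obvious candidate for a further one, monotonicity of $r''(\cdot)$, already fails for the M/G/1 queue \cite{OTT}.
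\end{itemize}

Our contributions are as follows. Thm.\ \ref{REP} answers the first question for every L\'evy input and every buffer size. Our main result, Thm.\ \ref{MAIN}, answers the second. Under the hypotheses of \cite[Thm.\ 1]{BCM} (an infinite buffer, negative drift, and finite workload variance), it states that
\begin{equation}\label{star}
t\mapsto\frac{r'(t)-r'(0)}{t^2}\quad\mbox{is non-increasing.}
\end{equation}
Together with convexity this amounts to the two-sided bound $0\le r''(t)\le 2(r'(t)-r'(0))/t$. With $a:=-r'(0)$ it also yields
\begin{equation}\label{env}
r(t)\ge r_0\big(\tfrac23at\big),\qquad\mbox{where}\quad r_0(u):=\big(1-\tfrac32u+\tfrac12u^3\big)1_{\{u\le1\}}.
\end{equation}
The right-hand side is the exact lower envelope of all infinite-buffer correlation functions with initial slope $-a$. For a finite buffer we do not prove (\ref{star}) or (\ref{env}). We do prove, in Thm.\ \ref{INT}, the integrated form of (\ref{env}), again with the best constant, and this result holds throughout the class of \cite{KM}. The examples in Section \ref{EX} establish sharpness.

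\section{L\'evy input: representation of the correlation function}
In this section we treat finite and infinite buffers together. We first fix the notation, and then derive a formula for $r(\cdot)$.

\subsection{Model and notation}
Let $(X_t)_{t\ge0}$ be a L\'evy process, not identically zero, with Gaussian coefficient $\sigma\ge0$ and L\'evy measure $\Pi$. Let $K\in(0,\infty]$ be the buffer size. If $K=\infty$, we read $[0,K]$ as $[0,\infty)$ and assume $\E X_1<0$. For $x\in[0,K]$, let $\Phi_t(x)$ be the value at time $t$ of the Skorokhod reflection of $x+X$ in $[0,K]$. The workload is $Q_t:=\Phi_t(Q_0)$, where $Q_0$ has the stationary distribution and is independent of $X$. Throughout, $0<\Var Q_0<\infty$. We write $c(t):=\Cov(Q_0,Q_t)$, and derivatives are right derivatives.

A superscript $(s)$ marks an object built from the shifted input $X_{s+\cdot}-X_s$, so that $Q_{s+t}=\Phi^{(s)}_t(Q_s)$. Define
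\[I_t:=-\inf_{0\le s\le t}X_s,\qquad S_t:=\sup_{0\le s\le t}X_s,\qquad J_t:=(I_t,K-S_t),\]
where the interval $J_t$ may be empty. The exit time of the unreflected process is
\[\zeta(x):=\inf\{t\ge0:\ x+X_t\notin(0,K)\}.\]

Put $\bar\Pi(w):=\Pi((w,\infty))$ for $w>0$ and $\bar\Pi(w):=\Pi((-\infty,w))$ for $w<0$. With $\delta_0$ the unit mass at $0$, we introduce the measures
\begin{equation}\label{eta}
\rho(\dd w):=\tfrac12\sigma^2\delta_0(\dd w)+|w|\,\bar\Pi(w)\,\dd w,\qquad
\eta(A):=\int_{\mathbb R}\PP\big(Q_0+w\in A\cap(0,K)\big)\,\rho(\dd w).
\end{equation}

\subsection{Preliminary results}
The following two lemmas are proved in the appendix. Part (i) of the first is a pathwise form of the familiar duality between reflection and absorption \cite{SIE}.

\begin{lemma}\label{FLOW}
{\rm (i)} For $x,y\in[0,K]$ we have $\Phi_t(y)-\Phi_t(x)=\int_x^y1_{J_t}(u)\,\dd u$.

\noindent{\rm (ii)} If $\sigma>0$, then the law of $Q_0$ has no atoms. Hence $\eta$ has no atoms, for any $\sigma\ge0$.
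\end{lemma}

Let $[x]$ be the point of $[0,K]$ nearest to $x$. For bounded measurable $\varphi$, set
\[H_\varphi(x,y):=\int_x^y(u-x)\,\varphi(u)\,\dd u.\]
This is non-negative if $\varphi$ is, whatever the order of $x$ and $y$. By Fubini's theorem and Lemma~\ref{FLOW}(ii),
\begin{equation}\label{etaphi}
\int\varphi\,\dd\eta=\tfrac12\sigma^2\,\E\,\varphi(Q_0)+\int_{\mathbb R}\E\, H_\varphi(Q_0,[Q_0+z])\,\Pi(\dd z).
\end{equation}
In particular, the total mass of $\eta$ is
\[|\eta|=\tfrac12\sigma^2+\tfrac12\int_{\mathbb R}\E\big([Q_0+z]-Q_0\big)^2\,\Pi(\dd z).\]
This is finite. Indeed, $|[Q_0+z]-Q_0|$ is at most $|z|\wedge K$, and at most $Q_0$ when $z<0$. Moreover, if $K=\infty$, then $Q_1\ge X_1^+$ gives $\E(X_1^+)^2<\infty$, and thus $\int_1^\infty z^2\,\Pi(\dd z)<\infty$.

\begin{lemma}\label{SMALL}
For $\delta>0$, define the finite measure $\eta_\delta$ by $\int\varphi\,\dd\eta_\delta:=\delta^{-1}\E\, H_\varphi(Q_0,Q_\delta)$. Then $\int\varphi\,\dd\eta_\delta\to\int\varphi\,\dd\eta$ as $\delta\downarrow0$, for every bounded continuous $\varphi$.
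\end{lemma}

\subsection{The representation}
We can now identify the mixing law.

\begin{theorem}\label{REP}
For $K\in(0,\infty]$ and $t\ge0$,
\begin{equation}\label{rep}
c(t)=\int\E\big(\zeta(x)-t\big)^+\,\eta(\dd x),\qquad c'(t)=-\E\,\eta(J_t).
\end{equation}
In particular, $a:=-r'(0)=|\eta|/\Var Q_0$ is positive and finite.
\end{theorem}

{\it Proof}: (A)~We first compute the increments of $c(\cdot)$. Fix $t\ge0$ and $\delta>0$, and write $\Phi:=\Phi_t^{(\delta)}$ and $J:=J_t^{(\delta)}$. These are independent of $(Q_0,Q_\delta)$. We have $Q_{t+\delta}=\Phi(Q_\delta)$, while $(Q_0,\Phi(Q_0))$ is distributed as $(Q_0,Q_t)$. By Lemma \ref{FLOW}(i),
\[c(t)-c(t+\delta)=\E\big(Q_0\,(\Phi(Q_0)-\Phi(Q_\delta))\big)=-\E\int_{Q_0}^{Q_\delta}Q_0\,1_J(u)\,\dd u.\]
Given $J$, the variables $Q_0$ and $Q_\delta$ have the same law, with finite second moment. Therefore $\E\int_{Q_0}^{Q_\delta}u\,1_J(u)\,\dd u=0$; this device is borrowed from Stein's method, cf.\ \cite{ROL}. Adding the two identities gives
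\begin{equation}\label{incr}
c(t)-c(t+\delta)=\delta\,\E\,\eta_\delta(J_t).
\end{equation}

(B)~By Lemma \ref{SMALL}, the masses $|\eta_\delta|$ are bounded for small $\delta$, so that $c(\cdot)$ is Lipschitz. Since $\eta$ has no atoms, the lemma also gives $\eta_\delta(A)\to\eta(A)$ for every interval $A$. Bounded convergence in (\ref{incr}) now yields $c'(t)=-\E\,\eta(J_t)$. The indicators of $\{x\in J_t\}$ and $\{\zeta(x)>t\}$ can differ only when $x$ equals $I_t$ or $K-S_t$. Hence
\begin{equation}\label{der}
c'(t)=-\int\PP(\zeta(x)>t)\,\eta(\dd x).
\end{equation}

(C)~Let $\bar Q$ be a copy of $Q_0$, independent of $(Q_0,X)$. Then
\[c(t)=\tfrac12\,\E\big((Q_0-\bar Q)(\Phi_t(Q_0)-\Phi_t(\bar Q))\big).\]
By Lemma \ref{FLOW}(i), the integrand lies between $0$ and $(Q_0-\bar Q)^2$. It vanishes for large $t$, because $I_t\to\infty$ if $K=\infty$, and $I_t+S_t\to\infty$ in any case. So $c(t)\to0$, and integrating (\ref{der}) over $[t,\infty)$ gives (\ref{rep}). Finally, $J_0=(0,K)$ gives $c'(0)=-|\eta|$, and $|\eta|>0$ because $c(0)>0$. \hfill$\Box$

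\begin{remark}{\em
Formula (\ref{rep}) exhibits $r(\cdot)$ as non-negative, non-increasing, and convex, so it contains \cite[Thms.\ 1 and 2]{BCM}. If $T$ is an independent exponential time with rate $\vartheta$, then (\ref{rep}) also gives
\[\int_0^\infty{\rm e}^{-\vartheta t}r(t)\,\dd t=\frac1\vartheta-\frac{\E\,\eta(J_T)}{\vartheta^2\,\Var Q_0}.\]
For $K=\infty$ the right-hand side involves only $\sigma$, $\Pi$, and the laws of $Q_0$ and $I_T$, which are given by the Wiener--Hopf factorization. \hfill$\diamond$}
\end{remark}

\section{L\'evy input: structural properties beyond convexity}
The first subsection proves (\ref{star}) and (\ref{env}) for an infinite buffer. The second covers finite buffers and more general monotone Markov processes.

\subsection{Single-sided reflection}
Let $K=\infty$. Then $Q_t=Q_0+X_t+L_t$, with regulator
\[L_t:=(I_t-Q_0)^+.\]
The process $L$ is non-decreasing and right-continuous, and $L_0=0$. For $h\ge0$,
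\[L^{(h)}_t:=L_{h+t}-L_h=\big(I^{(h)}_t-Q_h\big)^+,\]
so that $L^{(h)}$ has the same law as $L$. We need three lemmas. The first concerns
\[\iota(t,x):=\E(I_t\wedge x),\qquad t,x\ge0,\]
which is continuous in $t$ and non-decreasing in $x$. Its proof uses the cyclic-shift technique that goes back to Kac \cite{KAC} and Spitzer \cite{SPI}.

\begin{lemma}\label{CYC}
For every $x\ge0$, the function $t\mapsto\iota(t,x)/t$ is non-increasing on $(0,\infty)$.
\end{lemma}

{\it Proof}: Fix $\delta>0$. Put $U_k:=-X_{k\delta}$, $M_k:=\max_{0\le j\le k}U_j$, $\Delta_n:=M_n-M_{n-1}$, and $\chi(y):=y\wedge x$. If $\Delta_n>0$, then $M_n=U_n\ge\Delta_n$. As $\chi$ is concave with $\chi(0)=0$, we obtain
\begin{equation}\label{cyc1}
\chi(M_n)-\chi(M_{n-1})\le\Delta_n\,\frac{\chi(U_n)}{U_n}\,1_{\{U_n>0\}}.
\end{equation}
Suppose that $U_n>0$. Repeat the first $n$ steps periodically, to get a path $(\tilde U_k)_{k\in\mathbb Z}$ with $\tilde U_{k+n}=\tilde U_k+U_n$, and let $\tilde M_j:=\max_{k\le j}\tilde U_k$. For the cyclic shift of the steps that ends with step $j$, the value of $\Delta_n$ is
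\[\Big(\tilde U_j-\max_{j-n\le k<j}\tilde U_k\Big)^+=\tilde M_j-\tilde M_{j-1}.\]
Over $j=1,\ldots,n$ these values add up to $\tilde M_n-\tilde M_0=U_n$. Cyclic shifts preserve both $U_n$ and the joint law of the steps. Averaging (\ref{cyc1}) over them therefore gives
\[n\big(\E\,\chi(M_n)-\E\,\chi(M_{n-1})\big)\le\E\,\chi(U_n^+)\le\E\,\chi(M_n).\]
This says that $\E\,\chi(M_n)/n$ is non-increasing in $n\ge1$. Taking $\delta=2^{-k}$ and letting $k\to\infty$ proves the claim for dyadic $t$. It extends to all $t$ by continuity. \hfill$\Box$

\vspace{2mm}

For $y\ge0$, define
\[\tau_y:=\inf\{t\ge0:L_t>y\}=\inf\{t\ge0:-X_t>Q_0+y\},\qquad \ell_y:=L_{\tau_y}\ge y.\]
The stopping time $\tau_y$ is finite, and it is positive for $y>0$. At this time $I_{\tau_y}=-X_{\tau_y}\ge Q_0$, so that $Q_{\tau_y}=0$.

Fix $z>0$. We call a bounded measurable function $\theta(y,\ell)\ge0$, defined for $0\le y\le\ell$, {\it admissible} if it vanishes for $y\ge z$ and satisfies $\theta(y+h,\ell+h)\le\theta(y,\ell)$ for all $h\ge0$. The next proof is a shift argument of the kind used in \cite{KS} for the mean workload.

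\begin{lemma}\label{CONC}
If $\theta$ is admissible, then
\[m_\theta(t):=\E\int_0^\infty\theta(y,\ell_y)\,1_{\{\tau_y\le t\}}\,\dd y\]
is non-decreasing and concave, with $m_\theta(0)=0$. Consequently, for $0\le s\le t$ and $\kappa\ge1$,
\begin{equation}\label{scale}
m_\theta(\kappa t)-m_\theta(\kappa s)\le\kappa\,\big(m_\theta(t)-m_\theta(s)\big).
\end{equation}
\end{lemma}

{\it Proof}: Let $h\ge0$, and let $\tau^{(h)}_y$ and $\ell^{(h)}_y$ be defined from $L^{(h)}$. If $y<L_h$, then $\tau_y\le h$. If $y=L_h+u$ with $u\ge0$, then $\tau_y=h+\tau^{(h)}_u$ and $\ell_y=L_h+\ell^{(h)}_u$. For $0\le s\le t$ it follows that
\begin{align*}
m_\theta(t+h)-m_\theta(s+h)&=\E\int_0^\infty\theta\big(u+L_h,\ell^{(h)}_u+L_h\big)\,1_{\{s<\tau^{(h)}_u\le t\}}\,\dd u\\
&\le\E\int_0^\infty\theta\big(u,\ell^{(h)}_u\big)\,1_{\{s<\tau^{(h)}_u\le t\}}\,\dd u=m_\theta(t)-m_\theta(s).
\end{align*}
So $m_\theta$ is midpoint concave. Being monotone, it is concave. Inequality (\ref{scale}) states that its average slope on $[\kappa s,\kappa t]$ is at most that on $[s,t]$. \hfill$\Box$

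\begin{lemma}\label{SQ}
For every $z>0$, the function $t\mapsto\E(L_t\wedge z)^2/t^2$ is non-increasing on $(0,\infty)$.
\end{lemma}

{\it Proof}: We start from the identity $\frac12(L_t\wedge z)^2=\int_0^z(L_t\wedge z-y)^+\,\dd y$. For $y<z$ the integrand vanishes on $\{\tau_y>t\}$. On $\{\tau_y\le t\}$ it equals
\[(\ell_y\wedge z-y)+\min\big\{L_t-L_{\tau_y},\,(z-\ell_y)^+\big\}.\]
Since $Q_{\tau_y}=0$, the strong Markov property shows that $L_{\tau_y+\cdot}-L_{\tau_y}$ is a copy of $I$, independent of the past at $\tau_y$. Hence
\[\tfrac12\,\E(L_t\wedge z)^2=m_{\bar\theta}(t)+V(t),\qquad
V(t):=\E\int_0^z\iota\big((t-\tau_y)^+,(z-\ell_y)^+\big)\,\dd y,\]
where $\bar\theta(y,\ell):=(\ell\wedge z-y)^+$. This function is admissible, so $m_{\bar\theta}(\kappa t)\le\kappa\, m_{\bar\theta}(t)$ for $\kappa\ge1$, by (\ref{scale}). It remains to prove that $V(\kappa t)\le\kappa^2V(t)$.

Fix $t>0$, and put $\theta_s(y,\ell):=\iota((t-s)^+,(z-\ell)^+)$. Each $\theta_s$ is admissible. Moreover, $\theta_s$ is bounded by $z$, is continuous in $s$, and vanishes for $s\ge t$. Lemma \ref{CYC} gives a first factor $\kappa$:
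\begin{equation}\label{k1}
V(\kappa t)\le\kappa\,\E\int_0^z\theta_{\tau_y/\kappa}(y,\ell_y)\,\dd y.
\end{equation}
Now take a partition $0=s_0<\cdots<s_n=t$. Applying (\ref{scale}) to $\theta_{s_j}$ on $[s_{j-1},s_j]$ and summing over $j$,
\[\E\int_0^z\sum_{j=1}^n\theta_{s_j}(y,\ell_y)\,1_{\{s_{j-1}<\tau_y/\kappa\le s_j\}}\,\dd y\le
\kappa\,\E\int_0^z\sum_{j=1}^n\theta_{s_j}(y,\ell_y)\,1_{\{s_{j-1}<\tau_y\le s_j\}}\,\dd y.\]
Let the mesh tend to $0$. By bounded convergence, the expectation in (\ref{k1}) is at most $\kappa V(t)$. This is the second factor $\kappa$. \hfill$\Box$

\vspace{2mm}

We are ready for the main result of the paper.

\begin{theorem}\label{MAIN}
Let $K=\infty$, and let $X$ be any L\'evy process with $\E X_1<0$ and $0<\Var Q_0<\infty$. Then $r(\cdot)$ is non-negative, non-increasing, convex, and continuously differentiable on $[0,\infty)$. With $a=-r'(0)\in(0,\infty)$, the following hold.

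\noindent{\rm (i)} The function $(r'(t)+a)/t^2$ is non-increasing on $(0,\infty)$. Hence $r'(\cdot)$ is locally Lipschitz on $(0,\infty)$, and for almost every $t$,
\[0\le r''(t)\le\frac{2\,(r'(t)+a)}{t}.\]

\noindent{\rm (ii)} For all $t\ge0$ we have $r(t)\ge r_0(\frac23at)$. That is,
\[r(t)\ge1-at+\tfrac4{27}(at)^3\qquad\mbox{for }\ 0\le t\le\frac{3}{2a}.\]
\end{theorem}

{\it Proof}: Thm.\ \ref{REP} shows that $r(\cdot)$ is non-negative, non-increasing, and convex. It also shows that $F(t):=c'(t)-c'(0)$ equals $\E\,\eta((0,I_t])$. We insert (\ref{eta}) and split according to the sign of $w$. For $w>0$, the event $\{0<Q_0+w\le I_t\}$ is $\{w\le L_t\}$. By Fubini's theorem we arrive at
\begin{equation}\label{split}
F(t)=\int_{(-\infty,0]}\PP\big(|w|<Q_0\le|w|+I_t\big)\,\rho(\dd w)+\frac12\int_{(0,\infty)}\E(L_t\wedge z)^2\,\Pi(\dd z).
\end{equation}

(A)~We show that the first integrand is concave in $t$. For $y\ge0$, let $p_y(t):=\PP(Q_0-I_t>y)$, so that the integrand is $p_{|w|}(0)-p_{|w|}(t)$. If $I_t<Q_0$, then $\inf_{[0,t]}Q=Q_0-I_t$. Otherwise this infimum is $0$. Hence $p_y(t)=\PP(\inf_{[0,t]}Q>y)$. For $h,\delta>0$, stationarity gives
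\begin{align*}
p_y(t+h)-p_y(t+h+\delta)&=\PP\Big(\inf_{[0,t+h]}Q>y,\ \inf_{[t+h,t+h+\delta]}Q\le y\Big)\\
&\le\PP\Big(\inf_{[h,t+h]}Q>y,\ \inf_{[t+h,t+h+\delta]}Q\le y\Big)=p_y(t)-p_y(t+\delta).
\end{align*}
The monotone function $p_y(\cdot)$ is therefore convex.

(B)~By (A), the first term of (\ref{split}) is non-negative and concave. It is thus non-increasing after division by $t$, and a fortiori after division by $t^2$. By Lemma \ref{SQ}, the second term is non-increasing after division by $t^2$ as well. So $F(t)/t^2$ is non-increasing. As $F(\cdot)$ is non-decreasing, we have for $0<s<t$ that
\[0\le F(t)-F(s)\le\Big(\frac{t^2}{s^2}-1\Big)F(s).\]
This gives the Lipschitz property and the bound on $r''(\cdot)$. In addition, $F(t)=\E\,\eta((0,I_t])\to0$ as $t\downarrow0$. The right derivative of $r(\cdot)$ is thus continuous on $[0,\infty)$, so $r(\cdot)$ is continuously differentiable.

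(C)~Part (ii) follows by the usual single-crossing argument. Put $b:=3/(2a)$ and $d(t):=r(t)-r_0(t/b)$. Then
\[d'(t)=r'(t)+a-a\min\{t^2/b^2,1\}.\]
On $(0,b)$, the ratio $d'(t)/t^2$ is non-increasing, by (i). On $[b,\infty)$ we have $d'(t)=r'(t)\le0$. So $d'(\cdot)$ changes sign at most once, from positive to negative. Since $d(0)=0$ and $d(t)\to0$ as $t\to\infty$, we conclude that $d(t)\ge0$ for all $t$. \hfill$\Box$

\begin{remark}{\em
Many convex correlation functions are excluded by Thm.\ \ref{MAIN}. The function $r(\cdot)$ cannot have a corner. Nor can it be linear on an interval $[0,t_0]$, since (i) would then make it linear on $[0,\infty)$. By (ii), the triangular function is not even a pointwise limit of correlation functions whose slopes at $0$ converge to its own. Observe also that the second term of (\ref{split}) is absent if $X$ has no upward jumps, and then $r'(\cdot)$ is concave. The non-monotonicity of $r''(\cdot)$ noted by Ott is thus due to upward jumps alone. \hfill$\diamond$}
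\end{remark}

\subsection{Double-sided reflection}
Integrating Thm.\ \ref{MAIN}(ii) gives $\int_0^\infty r(t)\,\dd t\ge9/(16a)$. We now prove this inequality for finite buffers, by a different argument that needs only monotonicity.

Let $(W_n)_{n\ge0}$ be a stationary, time-homogeneous, real-valued Markov chain with $0<\Var W_0<\infty$. Denote its transition operator by $P$, its marginal law by $\pi$, and its correlation sequence by $(r_n)_{n\ge0}$. We impose two conditions:
\begin{itemize}
\item[(M1)] $Pf$ is non-decreasing for every bounded non-decreasing $f$;
\item[(M2)] $x-\E(W_1\,|\,W_0=x)$ is non-decreasing in $x$.
\end{itemize}
The first is stochastic monotonicity. The second follows from Condition 1 of \cite{KM}, which asks that $\PP(W_1>x+y\,|\,W_0=x)$ be non-increasing in $x$ for every $y$.

\begin{theorem}\label{INT}
{\rm (i)} If {\rm (M1)} and {\rm (M2)} hold and $r_1<1$, then
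\[\sum_{n=0}^\infty r_n\ge\frac9{16\,(1-r_1)}.\]
{\rm (ii)} Consider a stationary Markov process in continuous time whose skeleton chains all satisfy the above assumptions. If its correlation function has $a=-r'(0)\in(0,\infty)$, then
\[\int_0^\infty r(t)\,\dd t\ge\frac9{16\,a}.\]
In particular, this holds for every L\'evy process reflected at $0$ and at $K\in(0,\infty]$, provided that $0<\Var Q_0<\infty$.
\end{theorem}

{\it Proof}: (A)~Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\pi)$, and let ${\mathscr C}$ be the closed cone of non-decreasing functions in $L^2(\pi)$ with mean zero. By (M1) and truncation, $P$ maps ${\mathscr C}$ into itself. For $f,k\in{\mathscr C}$,
\begin{equation}\label{rear}
0\le\langle f,Pk\rangle=\E\big(f(W_0)k(W_1)\big)\le\E\big(f(W_0)k(W_0)\big)=\langle f,k\rangle.
\end{equation}
The first inequality holds because two non-decreasing functions of $W_0$ are non-negatively correlated. The second is the rearrangement inequality for identically distributed variables; see \cite[Lemma~3]{KM}, and cf.\ \cite[Lemma 1]{BCM}.

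Fix $\alpha\in(0,1)$ and put $R:=\alpha P$. Let $g(x):=(x-\E W_0)/\sqrt{\Var W_0}$, and define
\[\beta:=g-Rg,\qquad h:=\sum_{n\ge0}R^ng.\]
By (M2), $\beta=(1-\alpha)g+\alpha(g-Pg)$ lies in ${\mathscr C}$. Furthermore $g=\sum_{n\ge0}R^n\beta$ and $h=\sum_{n\ge0}(n+1)R^n\beta$, with convergence in norm. Iterating (\ref{rear}) shows that $\langle R^n\beta,R^m\beta\rangle\le\langle R^{n\vee m}\beta,\beta\rangle$. Therefore
\begin{equation}\label{half}
1=\langle g,g\rangle=\sum_{n,m\ge0}\langle R^n\beta,R^m\beta\rangle\le\sum_{n\ge0}(2n+1)\langle R^n\beta,\beta\rangle\le2\langle h,\beta\rangle.
\end{equation}

(B)~The bilinear form ${\mathscr E}(f,k):=\langle f,k-Rk\rangle$ satisfies ${\mathscr E}(f,f)\ge0$, since $R$ is a contraction. Using $h-Rh=g$ and (\ref{half}),
\[{\mathscr E}(g,g)=1-\alpha r_1,\quad{\mathscr E}(h,h)=\sum_{n\ge0}\alpha^nr_n,\quad{\mathscr E}(g,h)=1,\quad{\mathscr E}(h,g)=\langle h,\beta\rangle\ge\tfrac12.\]
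The Cauchy--Schwarz inequality for the symmetric part of ${\mathscr E}$ gives
\[(1-\alpha r_1)\sum_{n\ge0}\alpha^nr_n\ge\Big(\frac{{\mathscr E}(g,h)+{\mathscr E}(h,g)}2\Big)^2\ge\frac9{16}.\]
As $r_n\ge0$, letting $\alpha\uparrow1$ proves (i).

(C)~In continuous time, (\ref{rear}) shows that $r(\cdot)$ is non-negative and non-increasing. Part (i), applied to the skeleton with step $\delta$, then yields
\[\delta+\int_0^\infty r(t)\,\dd t\ge\delta\sum_{n\ge0}r(n\delta)\ge\frac9{16}\cdot\frac{\delta}{1-r(\delta)}.\]
Let $\delta\downarrow0$. For a reflected L\'evy process, (M1) and (M2) hold because $\Phi_\delta(x)$ and $x-\Phi_\delta(x)$ are non-decreasing in $x$, by Lemma \ref{FLOW}(i). Thm.\ \ref{REP} gives $a\in(0,\infty)$. \hfill$\Box$

\begin{remark}{\em
Waiting times in the GI/G/1 queue evolve through the maps $x\mapsto(x+U)^+$, where $U$ is a service time minus an interarrival time. Conditions (M1) and (M2) therefore hold, and Thm.\ \ref{INT}(i) applies whenever the stationary waiting time has positive, finite variance. For reversible processes the spectral theorem gives the bound of Thm.\ \ref{INT} with $1$ in place of $9/16$, but queues are in general not reversible. \hfill$\diamond$}
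\end{remark}

\section{L\'evy input: examples}\label{EX}
The first example checks Thm.\ \ref{REP} in two classical models. The second shows that Thms.~\ref{MAIN} and \ref{INT} are sharp.

\subsection{Brownian motion and the M/M/1 queue length}
If $X$ is a Brownian motion with drift, then $\rho=\frac12\sigma^2\delta_0$, and (\ref{rep}) reads $c(t)=\frac12\sigma^2\,\E(\zeta(Q_0)-t)^+$ for any $K$. For $K=\infty$ this is the stationary-excess form of $r(\cdot)$ studied in \cite{AW1}.

For a spectrally two-sided example, let $K=\infty$, and let $X$ jump by $+1$ at rate $\lambda$ and by $-1$ at rate $\mu>\lambda$. With $\pi_n:=\PP(Q_0=n)$ we have $\mu\pi_{n+1}=\lambda\pi_n$, so $\eta$ has the constant density $\lambda\pi_n$ on $(n,n+1)$. Thus $c(t)=\lambda\,\E(\zeta(Q_0+1)-t)^+$. At $t=0$ this is $\lambda\,\E(Q_0+1)/(\mu-\lambda)=\lambda\mu/(\mu-\lambda)^2$, the variance of the geometric law, as it should be.

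\subsection{The M/D/1 queue in light traffic}
Let $X_t=N_t-t$, with $N$ a Poisson process of rate $\lambda\le\frac12$, and let $K\in[1,\infty]$. Then $\rho(\dd w)=\lambda w\,1_{(0,1)}(w)\,\dd w$.
\begin{itemize}
\item[$\circ$] {\it The exponent $2$ cannot be lowered.} Take $K=\infty$. Here $L_t\le t$, and $L_t=t$ with positive probability. By (\ref{split}), $0<F(t)\le\frac12\lambda t^2$ for $t>0$. If $p<2$, then $F(t)/t^p$ is positive and tends to $0$ as $t\downarrow0$, so it is not non-increasing.

\item[$\circ$] {\it The two lower bounds are optimal.} By Thm.\ \ref{REP},
\[\frac{c(t)}\lambda=\int_0^1w\,\E\big(\zeta(Q_0+w)-t\big)^+\dd w,\qquad\frac{|\eta|}\lambda=\int_0^1w\,\PP(Q_0+w<K)\,\dd w.\]
With probability at least $(1-\lambda){\rm e}^{-\lambda}$ we have $Q_0=0$ and $N_1=0$, and then $\zeta(Q_0+w)=w$. The variables $\zeta(Q_0+w)$, $w\in(0,1)$, are stochastically dominated by $\zeta(Q_0+1)$ in the model with $\lambda=\frac12$ and $K=\infty$, which has finite moments of all orders. Hence, as $\lambda\downarrow0$,
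\[\frac{c(t)}\lambda\to\int_0^1w(w-t)^+\dd w=\frac{r_0(t)}3,\qquad\frac{|\eta|}\lambda\to\frac12,\qquad\frac1\lambda\int_0^\infty c(t)\,\dd t\to\frac12\int_0^1w^3\,\dd w=\frac18.\]
So $r(t)\to r_0(t)$, $a\to\frac32$, and $a\int_0^\infty r(t)\,\dd t\to\frac9{16}$.
\end{itemize}
A linear change of time adjusts $a$ to any prescribed value, and a change of spatial scale does the same for $K$. Consequently, for every $a>0$ and $t\ge0$, the infimum of $r(t)$ over all infinite-buffer L\'evy-driven queues with $r'(0)=-a$ is exactly $r_0(\frac23at)$. Likewise, for every buffer size, the constant $9/16$ in Thm.\ \ref{INT}(ii) cannot be increased. Whether (\ref{star}) and (\ref{env}) also hold for $K<\infty$ is left open.

\section*{Appendix}
{\it Proof of Lemma \ref{FLOW}}: (i)~For $K=\infty$ the claim follows from $\Phi_t(x)=X_t+\max\{x,I_t\}$. Let $K<\infty$, and suppose first that $I_t+S_t\le K$. Then
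\begin{equation}\label{clamp}
\Phi_t(x)=X_t+\min\{\max\{x,I_t\},K-S_t\}.
\end{equation}
Indeed, for $x\in[I_t,K-S_t]$ the free path stays in $[0,K]$ up to time $t$. For $x<I_t$, the path reflected at $0$ only is $X_s+\max\{x,I_s\}\le S_t+I_t\le K$, so it is also the doubly reflected path. The case $x>K-S_t$ is symmetric. The claim follows from (\ref{clamp}).

If $I_t+S_t>K$, then $J_t$ is empty, and we must show that $\Phi_t(\cdot)$ is constant. Let $u\le t$ be the first time at which $I_u+S_u\ge K$. If equality holds, then $\Phi_u(\cdot)$ is constant by (\ref{clamp}). Otherwise $X$ jumps at $u$ to a new extreme, say to a minimum, with $X_u+K-S_{u-}<0$. By (\ref{clamp}) we have $\Phi_{u-}(x)\le X_{u-}+K-S_{u-}$, so the jump takes every path to $0$. In both cases all paths coincide from time $u$ onwards.

(ii)~Let $\sigma>0$. Almost surely, $X$ and $Q$ are continuous at time $1$. Also, $X_1-X_{1-u}$ takes both signs for arbitrarily small $u>0$, by time reversal and the regularity of $0$ for both half-lines \cite[Ch.\ 6]{KY}. If $Q_1=0$, then the upper barrier is inactive near time $1$, so $0=Q_1\ge X_1-X_{1-u}$ for all small $u$. This has probability $0$, and likewise $\PP(Q_1=K)=0$.

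If $Q_1=x\in(0,K)$, then both barriers are inactive near time $1$, so $x=Q_{1-1/n}+X_1-X_{1-1/n}$ for some $n$. This too has probability $0$, since the increment has a continuous law and is independent of $Q_{1-1/n}$. The statement about $\eta$ follows because the only possible atom of $\rho$ is $\frac12\sigma^2\delta_0$. \hfill$\Box$

\vspace{3mm}

{\it Proof of Lemma \ref{SMALL}}: We may assume $|\varphi|\le1$. Writing $H:=H_\varphi$, we have
\begin{equation}\label{Hlip}
|H(x,y)|\le\tfrac12(y-x)^2,\qquad|H(x,y')-H(x,y)|\le|y'-y|\,\big(|y-x|+|y'-y|\big).
\end{equation}
The Skorokhod map on $[0,K]$ is Lipschitz for the supremum norm on $[0,\delta]$, with a constant $C$ that does not depend on $\delta$; see \cite{KRU} for $K<\infty$. A star denotes the running supremum of the absolute value.

Fix $\varepsilon\in(0,1)$, and split $X=\sigma B+Z+Y$ into independent parts. Here $B$ is a standard Brownian motion, and $Y$ is the compound Poisson process of jumps with $|z|>\varepsilon$. The remainder $Z$ is a linear drift plus a martingale with variance $v_\varepsilon t$, where $v_\varepsilon:=\int_{|z|\le\varepsilon}z^2\,\Pi(\dd z)$. By Doob's inequality,
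\[\E(B_\delta^*)^2\le4\delta,\qquad\limsup_{\delta\downarrow0}\delta^{-1}\E(Z^*_\delta)^2\le4v_\varepsilon.\]
Put $D:=\sigma B+Z$, and let $\nu$ be the number of jumps of $Y$ in $[0,\delta]$. We compute the contributions to $\delta^{-1}\E\, H(Q_0,Q_\delta)$ of three events.

(A)~{\it The event $\nu=0$.} Let $\tilde Q$ be the reflection of $Q_0+\sigma B$. Then $|Q_\delta-\tilde Q_\delta|\le CZ^*_\delta$ on this event, and $|\tilde Q_\delta-Q_0|\le C\sigma B^*_\delta$. By (\ref{Hlip}), replacing $Q_\delta$ by $\tilde Q_\delta$ causes an error whose upper limit is at most $4C^2(\sigma\sqrt{v_\varepsilon}+v_\varepsilon)$. Next,
\[\delta^{-1}\E\, H(Q_0,\tilde Q_\delta)\to\tfrac12\sigma^2\,\E\,\varphi(Q_0).\]
This is trivial if $\sigma=0$. If $\sigma>0$, realize $B$ on $[0,\delta]$ as $\sqrt\delta\,\tilde B_{\cdot/\delta}$, for a fixed Brownian motion $\tilde B$. Since $Q_0\in(0,K)$ almost surely, $\tilde Q_\delta=Q_0+\sigma\sqrt\delta\,\tilde B_1$ for all small $\delta$. The limit follows by dominated convergence, with bound $\frac12(C\sigma\tilde B_1^*)^2$. As $\nu$ is independent of $(Q_0,B)$ and $\PP(\nu=0)\to1$, restricting to $\nu=0$ does not change this limit.

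(B)~{\it The event $\nu=1$.} If the jump has size $z$, then $|Q_\delta-[Q_0+z]|\le CD^*_\delta$. Given $\nu=1$, the variable $[Q_0+z]-Q_0$ is square integrable, because $|\eta|<\infty$, and $\E(D^*_\delta)^2\to0$. By (\ref{Hlip}), the contribution converges to
\[\int_{|z|>\varepsilon}\E\, H(Q_0,[Q_0+z])\,\Pi(\dd z).\]
This differs from the integral in (\ref{etaphi}) by at most $\frac12v_\varepsilon$.

(C)~{\it The event $\nu\ge2$.} If $K<\infty$, then $|Q_\delta-Q_0|\le K$. If $K=\infty$, then $|Q_\delta-Q_0|$ is at most $Q_0+2D_\delta^*$ plus the sum of the upward jumps of $Y$ in $[0,\delta]$, and these jumps have a finite second moment. In either case $\E((Q_\delta-Q_0)^2\,|\,\nu=n)$ is at most a constant times $n^2$, uniformly in $\delta\le1$. Since $\sum_{n\ge2}n^2\,\PP(\nu=n)=O(\delta^2)$, the contribution tends to $0$.

Adding the three contributions and letting $\varepsilon\downarrow0$, we obtain the right-hand side of (\ref{etaphi}). \hfill$\Box$

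\end{document}
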